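\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,a4wide,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\aint}[1]{\mathop{\rlap{\,\textendash}\!\int}\nolimits_{#1}}

\begin{document}

\title[Extensions of Banach-valued Sobolev functions]{Extensions of Banach-valued Sobolev functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46E35. Secondary: 46E36, 30L99}

\begin{abstract}
Garc\'ia-Bravo, Ikonen and Zhu characterized the restrictions of Banach-valued Sobolev functions to sets with the measure-density condition, in doubling spaces with a Poincar\'e inequality. We give a short and self-contained proof of their theorem. It uses neither a Whitney covering nor the Keith--Zhong theorem. The extension is given by one explicit kernel, which works for the Haj\l{}asz--Sobolev spaces for all $1\le p\le\infty$ at once. The converse follows from a recursive inequality for the measure of the sets outside which a Sobolev function is Lipschitz.
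\end{abstract}

\maketitle

\section{Introduction}

Throughout, $Z=(Z,d,\mu)$ is a separable metric space with a Borel regular outer measure that is positive and finite on open balls, and $\V$ is a Banach space. The measure is \emph{doubling} if $\mu(2B)\le c_\mu\,\mu(B)$ for all balls $B$. The space supports a \emph{weak $(1,p)$-Poincar\'e inequality} if there are $c_P>0$ and $\lambda\ge1$ such that
\begin{equation}\label{eq:PI}
 \aint{B}|v-v_B|\,d\mu\le c_P\diam(B)\Big(\aint{\lambda B}\rho^p\,d\mu\Big)^{1/p}
\end{equation}
whenever $B$ is a ball, $v\colon\lambda B\to\R$ is integrable, and $\rho\in L^p(\lambda B)$ is a $p$-weak upper gradient of $v$. Both $v_B$ and the barred integral denote mean values. A measurable set $\Omega\subset Z$ satisfies the \emph{measure-density condition} if, for some $c_\Omega>0$,
\begin{equation}\label{eq:density}
 \mu(\Omega\cap B(x,r))\ge c_\Omega\,\mu(B(x,r))\quad\text{for all $x\in\Omega$ and $0<r\le1$.}
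\end{equation}

Extension of real-valued Sobolev functions from such sets was studied by Shvartsman \cite{Shv} and by Haj\l{}asz, Koskela and Tuominen \cite{HKT}. The Banach-valued theory is due to Garc\'ia-Bravo, Ikonen and Zhu \cite{GIZ}. The purpose of this note is to reprove their main extension results from textbook facts. We write $W^{1,p}$ for the Newton--Sobolev space and $M^{1,p}$ for the Haj\l{}asz--Sobolev space; see Section~\ref{sec:Sob}.

\subsection{Extending a given function}
For $0<s\le\infty$ and $u\colon\Omega\to\V$ integrable on bounded sets, put $\Omega(x,r)=\Omega\cap B(x,r)$ and
\[
 u^\sharp_s(x)=\sup_{0<r<s}\frac1r\aint{\Omega(x,r)}\aint{\Omega(x,r)}|u(y)-u(z)|\,d\mu(y)\,d\mu(z),\qquad x\in\Omega.
\]
The main theorem is \cite[Theorem 1.2]{GIZ}. There $Z$ is also assumed to be complete, which we do not need.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$. Suppose that $\mu$ is doubling, that $Z$ supports a weak $(1,p)$-Poincar\'e inequality, and that $\Omega\subset Z$ satisfies the measure-density condition. A function $u\in L^p(\Omega;\V)$ is the restriction of some $h\in W^{1,p}(Z;\V)$ if and only if $u^\sharp_s\in L^p(\Omega)$ for some $s>0$.
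\end{theorem}

In \cite{GIZ}, necessity rests on the theorem of Keith and Zhong \cite{KZ} that \eqref{eq:PI} improves to a smaller exponent. That theorem is used to obtain the inclusion $W^{1,p}(Z;\V)\subset M^{1,p}(Z;\V)$. We prove the inclusion directly, in about a page (Proposition~\ref{prop:WM}).

The idea of averaging $k$ Lipschitz truncations to gain a factor $k^{1-p}$ comes from \cite{KZ} and from the later proof by Kinnunen, Lehrb\"ack, V\"ah\"akangas and Zhong \cite{KLVZ}. Eriksson-Bique's proof \cite{EB} by curves also runs through a recursion for a bounded auxiliary function. The simplification here is to apply the averaging to the least measure of a set outside which the function is Lipschitz with a given constant. This removes the stopping balls, the localization, the geodesic metric and the approximation by Lipschitz functions.

\subsection{Extension sets}
Sufficiency in Theorem~\ref{thm:main} comes from the next result. It is \cite[Theorem 1.4]{GIZ}, with the addition that the operator and the bound do not depend on $p$.

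\begin{theorem}\label{thm:ext}
Suppose that $\mu$ is doubling and that $\Omega\subset Z$ satisfies the measure-density condition. For each Banach space $\V$ there is a linear extension operator $E_\V$ such that
\[
 \|E_\V u\|_{M^{1,p}(Z;\V)}\le C(c_\mu,c_\Omega)\,\|u\|_{M^{1,p}(\Omega;\V)}\quad\text{for all $1\le p\le\infty$.}
\]
Moreover, $E_{\mathbb W}(T\circ u)=T\circ E_\V u$ for every bounded linear map $T\colon\V\to\mathbb W$.
\end{theorem}

The operators in \cite{Shv,HKT,GIZ} are built from a Whitney covering and a partition of unity, as is the recent nonlinear operator of Eriksson-Bique, Mishra and Taipalus \cite{EMT}. In \cite{HKT,GIZ} the case $p=1$ needs a separate argument and a second partition of unity.

We instead average $u$ over a ball whose radius is proportional to the distance to $\Omega$. This was done for Lipschitz functions by Brudnyi and Brudnyi \cite{BB} and by Bru\`e, Di Marino and Stra \cite[Section 4.1]{BDS}. To get $L^p$ bounds by Fubini's theorem alone, we cut the kernel off at a stopping height, a device from the proof of tent space duality by Coifman, Meyer and Stein \cite{CMS}. The cut-off plays the role of the reflected quasi-balls of \cite{Shv}, and it does not require the reverse doubling condition assumed there.

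As a consequence we recover \cite[Theorem 1.3, Corollaries 1.5 and 1.7]{GIZ}.

\begin{corollary}\label{cor:sets}
Under the assumptions of Theorem~\ref{thm:main}, the following are equivalent.
\begin{enumerate}
\item There is a bounded linear extension operator $W^{1,p}(\Omega;\V)\to W^{1,p}(Z;\V)$.
\item Every function in $W^{1,p}(\Omega;\V)$ has an extension in $W^{1,p}(Z;\V)$.
\item $W^{1,p}(\Omega;\V)=M^{1,p}(\Omega;\V)$ as sets.
\end{enumerate}
If these conditions hold for $\V=c_0$, then they hold for every Banach space.
\end{corollary}

The results of \cite{GIZ} on Lipschitz approximation and on special classes of sets are not treated here.

Section~\ref{sec:prelim} lists the facts that we quote. Section~\ref{sec:Sob} compares the two Sobolev spaces. Theorem~\ref{thm:ext} is proved in Section~\ref{sec:Haj}, and Theorem~\ref{thm:main} and Corollary~\ref{cor:sets} in Section~\ref{sec:New}.

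\section{Preliminaries}\label{sec:prelim}

The letter $C$ denotes a constant that may change between occurrences. It depends only on $c_\mu$ and $c_\Omega$, except in Proposition~\ref{prop:WM}, where it depends on $c_\mu$, $c_P$ and $p$. The following facts can be found in \cite[Chapters 3 and 4]{HKST}.

\subsection{Lipschitz maps and measurability}
By McShane's theorem, an $L$-Lipschitz real function on a subset of $Z$ extends to an $L$-Lipschitz function on $Z$.

Integrals of $\V$-valued functions are Bochner integrals. A measurable $u$ has separable range outside a null set. By the Hahn--Banach theorem there are therefore $w_1,w_2,\ldots\in\V^*$ of norm at most one such that, for $x,y$ outside a null set,
\begin{equation}\label{eq:norming}
 |u(x)-u(y)|=\sup_n|w_n(u(x))-w_n(u(y))|.
\end{equation}

\subsection{Maximal functions and Lebesgue points}
Let $\mu$ be doubling and let $\M f(x)=\sup_{r>0}|f|_{B(x,r)}$. Then $\mu(\{\M f>t\})\le Ct^{-1}\|f\|_{L^1}$, and $\M$ is bounded on $L^p(Z)$ for $p>1$. If $u\colon Z\to\V$ is integrable on balls, then $|u-u(x)|_{B(x,r)}\to0$ as $r\to0$ for almost every $x$.

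In particular, \eqref{eq:density} implies $\mu(\overline\Omega\setminus\Omega)=0$. Indeed, by doubling, \eqref{eq:density} holds with a smaller constant for all $x\in\overline\Omega$, so no such $x$ is a density point of $Z\setminus\Omega$.

\section{Sobolev spaces}\label{sec:Sob}

\subsection{Haj\l{}asz--Sobolev spaces}
Let $X\subset Z$ be measurable and let $u\colon X\to\V$. Following \cite{Haj}, we write $g\in\D(u)$ if $g\ge0$ is measurable and
\begin{equation}\label{eq:Haj}
 |u(x)-u(y)|\le d(x,y)\,(g(x)+g(y))
\end{equation}
for all $x,y\in X$ outside a null set. The space $M^{1,p}(X;\V)$ consists of those $u\in L^p(X;\V)$ for which the norm $\|u\|_{L^p}+\inf_{g\in\D(u)}\|g\|_{L^p}$ is finite. By \eqref{eq:norming},
\begin{equation}\label{eq:scalar}
 g\in\D(w_n\circ u)\text{ for all }n\quad\Longrightarrow\quad g\in\D(u).
\end{equation}

The first lemma is the usual telescoping estimate; compare \cite{HK}.

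\begin{lemma}\label{lem:sharp}
Let $\mu$ be doubling. Suppose either that $\Omega$ satisfies \eqref{eq:density} and $0<s\le1$, or that $\Omega=Z$ and $s=\infty$. If $u\colon\Omega\to\V$ is integrable on bounded sets, then, for $x,y\in\Omega$ outside a null set,
\[
 |u(x)-u(y)|\le C\,d(x,y)\,\big(u^\sharp_s(x)+u^\sharp_s(y)\big)\quad\text{whenever } 2d(x,y)<s.
\]
\end{lemma}

\begin{proof}
If $r<s$ and $F\subset\Omega(x,r)$ has measure comparable to that of $\Omega(x,r)$, then
\begin{equation}\label{eq:step}
 |u_F-u_{\Omega(x,r)}|\le Cr\,u^\sharp_s(x).
\end{equation}
By measure density and Lebesgue's theorem, $u_{\Omega(x,r)}\to u(x)$ as $r\to0$ for almost every $x\in\Omega$. For such $x$, summing \eqref{eq:step} over the radii $2^{-i}r$ gives $|u(x)-u_{\Omega(x,r)}|\le Cr\,u^\sharp_s(x)$. With $r=d(x,y)$, apply this to $\Omega(x,2r)$ and to $\Omega(y,r)$. Then compare the two means by \eqref{eq:step} with $F=\Omega(y,r)\subset\Omega(x,2r)$.
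\end{proof}

\subsection{Newton--Sobolev spaces}
Paths are nonconstant, rectifiable and parametrized by arc length. A Borel function $\rho\ge0$ is an \emph{upper gradient} of $u\colon X\to\V$ if
\[
 |u(\gamma(0))-u(\gamma(\ell))|\le\int_\gamma\rho\,ds
\]
for every path $\gamma\colon[0,\ell]\to X$. It is a \emph{$p$-weak upper gradient} if this holds for $p$-almost every path, that is, outside a family of paths along which some nonnegative Borel function in $L^p$ has infinite integral. The space $W^{1,p}(X;\V)$ consists of those $u\in L^p(X;\V)$ that have a representative with a $p$-weak upper gradient $\rho\in L^p(X)$. Its norm is $\|u\|_{L^p}+\inf\|\rho\|_{L^p}$.

If $\rho\in L^p$ is a $p$-weak upper gradient of a real function $f$, then, for $p$-almost every $\gamma$, the function $f\circ\gamma$ is absolutely continuous and $|(f\circ\gamma)'|\le\rho\circ\gamma$ almost everywhere; see \cite[Section 6.3]{HKST}.

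The next lemma is also known \cite{Sha,JSYY}. The chain of points in its proof is from \cite{Sha}.

\begin{lemma}\label{lem:MW}
If $u\in M^{1,p}(X;\V)$, then $u\in W^{1,p}(X;\V)$ and $\|u\|_{W^{1,p}}\le4\|u\|_{M^{1,p}}$.
\end{lemma}

\begin{proof}
Let $g\in\D(u)\cap L^p$. After a change on a null set, $g$ is Borel and \eqref{eq:Haj} holds at all points of $G=\{g<\infty\}$. Let $D(x,y)\in[0,\infty]$ be the infimum of $\int_\gamma4g\,ds$ over the paths from $x$ to $y$, with $D(x,x)=0$.

Suppose that $\gamma\colon[0,\ell]\to X$ joins $x,y\in G$ and that $\int_\gamma g\,ds<\infty$. Divide $[0,\ell]$ into $n$ equal intervals, and choose in each a point where $g\circ\gamma$ is at most its mean over that interval. Applying \eqref{eq:Haj} along the resulting chain gives
\[
 |u(x)-u(y)|\le\frac{2\ell}{n}\,(g(x)+g(y))+4\int_\gamma g\,ds.
\]
Letting $n\to\infty$, we see that $u|_G$ is $1$-Lipschitz for $D$. As $\V$ is complete, $u|_G$ extends to a map that is $1$-Lipschitz for $D$ on $G'=\{x:\inf_{y\in G}D(x,y)=0\}$. Define this map to be zero off $G'$. A path with $\int_\gamma g\,ds<\infty$ lies in $G$ at almost all times, so its endpoints lie in $G'$. Hence $4g$ is an upper gradient of this representative of $u$.
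\end{proof}

\subsection{From upper gradients to Haj\l{}asz gradients}

\begin{proposition}\label{prop:WM}
Let $1<p<\infty$. Suppose that $\mu$ is doubling and that $Z$ supports a weak $(1,p)$-Poincar\'e inequality. If $f\in L^p(Z;\V)$ has a $p$-weak upper gradient $\rho\in L^p(Z)$, then $\inf_{g\in\D(f)}\|g\|_{L^p}\le C\|\rho\|_{L^p}$. In particular, $W^{1,p}(Z;\V)\subset M^{1,p}(Z;\V)$.
\end{proposition}

\begin{proof}
\emph{Step 1: a weak estimate.} For $t>0$ and a nonnegative Borel function $\eta\in L^p(Z)$, the set $H(t,\eta)=\{\M(\eta^p)>t^p\}$ satisfies
\begin{equation}\label{eq:weak}
 t^p\mu(H(t,\eta))\le C\int_Z\eta^p\,d\mu.
\end{equation}
Suppose that $v\colon Z\to\R$ is integrable on balls and has $t+\eta$ as a $p$-weak upper gradient. Then \eqref{eq:PI} gives $v^\sharp_\infty\le8c_Pt$ outside $H(t,\eta)$, where the sharp function is taken on $Z$. By Lemma~\ref{lem:sharp}, there is $L=L(c_\mu,c_P)$ such that
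\begin{equation}\label{eq:lip}
 \text{$v$ is $Lt$-Lipschitz outside the union of $H(t,\eta)$ and a null set.}
\end{equation}

Let $f_n=w_n\circ f$, with $w_n$ as in \eqref{eq:norming}. Each $f_n$ has $\rho$ as a $p$-weak upper gradient. Call a Borel set $X$ \emph{$t$-exceptional} if every $f_n$ is $Lt$-Lipschitz on $Z\setminus X$, and put
\[
 a(t)=t^p\inf\{\mu(X):X\text{ is $t$-exceptional}\}.
\]
Taking $\eta=\rho$ in \eqref{eq:weak} and \eqref{eq:lip}, we obtain
\begin{equation}\label{eq:sup}
 \sup_{t>0}a(t)\le C\|\rho\|_{L^p}^p.
\end{equation}
We shall replace this supremum by a sum over dyadic $t$.

\emph{Step 2: a recursion.} Fix $t>0$ and an integer $k\ge1$. The index $j$ runs over $k+1,\dots,2k$. Let $t_j=2^jt$, let $X_j$ be any $t_j$-exceptional set of finite measure, and put $Y_j=X_j\cup\{\rho>t\}$. By McShane's theorem there are $Lt_j$-Lipschitz functions $v_{n,j}$ on $Z$ that agree with $f_n$ outside $X_j$.

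Along $p$-almost every path $\gamma$, the functions $v_{n,j}\circ\gamma$ and $f_n\circ\gamma$ are absolutely continuous, so their derivatives agree almost everywhere on the set where the functions agree. Thus $|(v_{n,j}\circ\gamma)'|\le t$ at almost all times when $\gamma$ is outside $Y_j$, and $t+Lt_j\chi_{Y_j}$ is a $p$-weak upper gradient of $v_{n,j}$. Consequently
\[
 v_n=\frac1k\sum_jv_{n,j}\quad\text{has the $p$-weak upper gradient}\quad t+\eta,\qquad\eta=\frac Lk\sum_jt_j\chi_{Y_j}.
\]
A sum of distinct numbers $t_j$ is at most twice its largest term. Hence
\[
 \eta^p\le(2L/k)^p\sum_jt_j^p\chi_{Y_j}.
\]

The function $\eta$ does not depend on $n$, and $v_n=f_n$ outside $\bigcup_jX_j$. By \eqref{eq:lip}, the set $H(t,\eta)\cup\bigcup_jX_j$ becomes $t$-exceptional after adding a null set. So \eqref{eq:weak} yields
\[
 a(t)\le t^p\sum_j\mu(X_j)+Ck^{-p}\sum_jt_j^p\big(\mu(X_j)+\mu(\{\rho>t\})\big).
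\]
Taking the infimum over the sets $X_j$, we get
\begin{equation}\label{eq:rec}
 a(t)\le\sum_{j=k+1}^{2k}\big(2^{-jp}+Ck^{-p}\big)\,a(2^jt)+C4^{kp}\,t^p\mu(\{\rho>t\}),
\end{equation}
with $C$ independent of $k$. The coefficients in the sum add up to at most $2^{-k}+Ck^{1-p}$. Since $p>1$, we can fix $k=k(c_\mu,c_P,p)$ so that this is at most $1/2$.

\emph{Step 3: summation.} Let $\sigma_m=\sum_{|i|\le m}a(2^i)$. For $j\le2k$ we have
\[
 \sum_{|i|\le m}a(2^{i+j})\le\sigma_m+2k\sup_t a(t),\qquad\text{and also}\qquad
 \sum_{i\in\mathbb Z}2^{ip}\mu(\{\rho>2^i\})\le2\|\rho\|_{L^p}^p.
\]
Sum \eqref{eq:rec} over $t=2^i$, $|i|\le m$, and use \eqref{eq:sup}. This gives $\sigma_m\le\frac12\sigma_m+C\|\rho\|_{L^p}^p$, and therefore $\sum_{i\in\mathbb Z}a(2^i)\le C\|\rho\|_{L^p}^p$.

Given $\varepsilon>0$, we can thus choose $2^i$-exceptional sets $F_i$ with $\sum_i2^{ip}\mu(F_i)\le C\|\rho\|_{L^p}^p+\varepsilon$. The function $g=\sup_{i\in\mathbb Z}2^i\chi_{F_i}$ satisfies $\|g\|_{L^p}^p\le C\|\rho\|_{L^p}^p+\varepsilon$. Whenever $2^i>\max\{g(x),g(y)\}$, both $x$ and $y$ lie outside $F_i$, so $|f_n(x)-f_n(y)|\le L2^id(x,y)$. The infimum over such $i$ gives
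\[
 |f_n(x)-f_n(y)|\le2L\,d(x,y)\max\{g(x),g(y)\}.
\]
By \eqref{eq:scalar}, $2Lg\in\D(f)$.
\end{proof}

\section{Haj\l{}asz--Sobolev extension sets}\label{sec:Haj}

Here $\mu$ is doubling and $\Omega\ne\emptyset$ satisfies \eqref{eq:density}. Put
\[
 \delta(x)=d(x,\Omega),\qquad U=\{0<\delta<1\},\qquad B_x=B(x,3\delta(x)).
\]
Up to the null set $\overline\Omega\setminus\Omega$, the space is the disjoint union of $\Omega$, $U$ and $\{\delta\ge1\}$.

For $x\in U$, choose $x^*\in\Omega$ with $d(x,x^*)<3\delta(x)/2$. Then $B(x^*,\delta(x)/2)\subset B(x,2\delta(x))$ and $B_x\subset B(x^*,8\delta(x))$. Hence, with $c=c_\Omega c_\mu^{-4}$,
\begin{equation}\label{eq:fat}
 \mu\big(\Omega\cap B(x,2\delta(x))\big)\ge c\,\mu(B_x).
\end{equation}

\subsection{The kernel}
For $y\in Z$ and $0\le r\le\infty$, let
\[
 N(y,r)=\int_{\{x\in U\,:\,d(x,y)<\min\{r,\,3\delta(x)\}\}}\frac{d\mu(x)}{\mu(B_x)}.
\]
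This measures how much $y$ is used by the averages over $B_x$ with $x$ within distance $r$ of $y$. Put $\Lambda=2c_\mu/c$, and define the stopping height
\[
 \tau(y)=\sup\{r\ge0:N(y,r)\le\Lambda\}\in[0,\infty].
\]
By monotone convergence, $N(y,\tau(y))\le\Lambda$. Thus $\tau(y)\ge r$ if and only if $N(y,r)\le\Lambda$; in particular, $\tau$ is Borel. For $x\in U$ and $y\in\Omega$, set
\[
 K(x,y)=\big(\min\{3\delta(x),\tau(y)\}-d(x,y)\big)_+,\qquad m(x)=\int_\Omega K(x,y)\,d\mu(y).
\]
The kernel $K$ is $4$-Lipschitz in $x$ and is bounded by $3\delta(x)$. The set $S_x=\{y\in\Omega:K(x,y)>0\}$ is contained in $B_x$. For measurable $f\ge0$ on $\Omega$, define
\[
 Af(x)=\frac1{\mu(B_x)}\int_{S_x}f\,d\mu\quad\text{for }x\in U,
\]
and let $Af=f$ on $\Omega$ and $Af=0$ elsewhere.

\begin{lemma}\label{lem:kernel}
We have $m(x)\ge\frac c2\,\delta(x)\mu(B_x)$ for $x\in U$, and $\|Af\|_{L^p(Z)}\le(1+\Lambda)\|f\|_{L^p(\Omega)}$ for $1\le p\le\infty$.
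\end{lemma}

\begin{proof}
For every ball $B(z,r)$, Fubini's theorem gives
\[
 \int_{B(z,r)}N(y,r)\,d\mu(y)\le\int_{U\cap B(z,2r)}\frac{\mu(B_x)}{\mu(B_x)}\,d\mu(x)\le c_\mu\,\mu(B(z,r)).
\]
Apply this to the ball $B_x$. By Chebyshev's inequality, the points $y\in B_x$ with $\tau(y)<3\delta(x)$ have measure at most $\frac c2\mu(B_x)$. At all other points of $\Omega\cap B(x,2\delta(x))$ we have $K(x,y)\ge\delta(x)$. So the first claim follows from \eqref{eq:fat}.

The second claim is clear for $p=\infty$. For $p<\infty$, H\"older's inequality and Fubini's theorem give
\[
 \int_U(Af)^p\,d\mu\le\int_UA(f^p)\,d\mu=\int_\Omega f(y)^p\,N(y,\tau(y))\,d\mu(y)\le\Lambda\int_\Omega f^p\,d\mu.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:ext}}
For $x\in U$, let $\nu_x$ be the probability measure $m(x)^{-1}K(x,y)\,d\mu(y)$ on $\Omega$. For $x\in\Omega$, let $\nu_x$ be the Dirac mass at $x$. In both cases $\nu_x$ is concentrated within distance $3\delta(x)$ of $x$, and Lemma~\ref{lem:kernel} gives
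\begin{equation}\label{eq:dom}
 \int f\,d\nu_x\le C\,Af(x)\quad\text{for }f\ge0.
\end{equation}
Define
\[
 Pu(x)=\int u\,d\nu_x,\qquad E_\V u(x)=(1-\delta(x))\,Pu(x)\qquad\text{for }x\in\Omega\cup U,
\]
and $E_\V u=0$ elsewhere. The function $E_\V u$ equals $u$ on $\Omega$ and is continuous on $U$, so it is measurable. It satisfies $|E_\V u|\le CA|u|$. The operator is linear, and it commutes with bounded linear maps because the Bochner integral does.

Let $u\in M^{1,p}(\Omega;\V)$ and $g\in\D(u)\cap L^p(\Omega)$. We claim that
\begin{equation}\label{eq:P}
 |Pu(x)-Pu(x')|\le C\,d(x,x')\,\big(Ag(x)+Ag(x')\big)
\end{equation}
for all $x,x'\in\Omega\cup U$ outside the null set in \eqref{eq:Haj}. Write $r=d(x,x')$ and assume that $\delta(x')\le\delta(x)$.

\emph{Case 1: $r\ge\delta(x)$.} For $\nu_x\otimes\nu_{x'}$-almost every $(y,z)$ we have $d(y,z)\le7r$. Hence
\[
 |Pu(x)-Pu(x')|\le\iint|u(y)-u(z)|\,d\nu_x(y)\,d\nu_{x'}(z)\le7r\Big(\int g\,d\nu_x+\int g\,d\nu_{x'}\Big),
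\]
and \eqref{eq:dom} gives \eqref{eq:P}.

\emph{Case 2: $r<\delta(x)$.} Now $x,x'\in U$, and the set $S=S_x\cup S_{x'}$ lies in $B_x\cup B_{x'}\subset B(x,4\delta(x))$. Since $K(x',\cdot)(u-Pu(x'))$ has integral zero,
\[
 m(x)\big(Pu(x)-Pu(x')\big)=\int_S\big(K(x,y)-K(x',y)\big)\big(u(y)-Pu(x')\big)\,d\mu(y).
\]
The first factor in the integrand is at most $4r$ in absolute value. By \eqref{eq:Haj} and \eqref{eq:dom}, the second has norm at most $8\delta(x)(g(y)+CAg(x'))$ for almost every $y\in S$. By doubling, $\mu(S)$ and $\mu(B_{x'})$ are at most $c_\mu\mu(B_x)$. The integral therefore has norm at most
\[
 Cr\,\delta(x)\mu(B_x)\big(Ag(x)+Ag(x')\big).
\]
Dividing by $m(x)$ and using Lemma~\ref{lem:kernel} proves \eqref{eq:P}.

Finally, $(1-\delta)_+$ is $1$-Lipschitz and takes values in $[0,1]$. So for $x\in\Omega\cup U$,
\[
 |E_\V u(x)-E_\V u(x')|\le d(x,x')\,|Pu(x)|+
 \begin{cases}|Pu(x)-Pu(x')|&\text{if }x'\in\Omega\cup U,\\ 0&\text{if }\delta(x')\ge1.\end{cases}
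\]
Thus $CA(g+|u|)\in\D(E_\V u)$, and the norm bound follows from Lemma~\ref{lem:kernel}. \qed

\section{Newton--Sobolev extension sets}\label{sec:New}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $u^\sharp_s\in L^p(\Omega)$. Decreasing $s$, we may assume that $s\le1$. Then
\[
 Cu^\sharp_s+2s^{-1}|u|\in\D(u).
\]
Indeed, Lemma~\ref{lem:sharp} handles the pairs with $2d(x,y)<s$, and the triangle inequality handles all other pairs. So $u\in M^{1,p}(\Omega;\V)$. By Theorem~\ref{thm:ext} and Lemma~\ref{lem:MW}, its extension $E_\V u$ belongs to $W^{1,p}(Z;\V)$.

Conversely, let $u=h|_\Omega$ with $h\in W^{1,p}(Z;\V)$. Proposition~\ref{prop:WM} provides $g\in\D(h)\cap L^p(Z)$. Integrating \eqref{eq:Haj} and using \eqref{eq:density}, we get
\[
 u^\sharp_1(x)\le4\sup_{0<r<1}g_{\Omega(x,r)}\le4c_\Omega^{-1}\M g(x)\quad\text{for }x\in\Omega.
\]
The maximal theorem gives $u^\sharp_1\in L^p(\Omega)$.
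\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sets}]
These deductions are essentially those of \cite{GIZ}. Clearly (1) implies (2). By Proposition~\ref{prop:WM} and Lemma~\ref{lem:MW}, (2) implies (3).

Assume (3). Both spaces are complete \cite[Chapters 7 and 10]{HKST}, so their norms are equivalent by Lemma~\ref{lem:MW} and the bounded inverse theorem. Theorem~\ref{thm:ext} and Lemma~\ref{lem:MW} then give (1).

Now assume (3) for $c_0$, and let $u\in W^{1,p}(\Omega;\V)$. With $w_n$ as in \eqref{eq:norming}, the maps $(w_1\circ u,\dots,w_n\circ u,0,0,\dots)$ are bounded in $W^{1,p}(\Omega;c_0)$, and hence in $M^{1,p}(\Omega;c_0)$. So there is a bounded sequence $(g_n)$ in $L^p(\Omega)$ with $g_n\in\D(w_i\circ u)$ for $i\le n$. By reflexivity and Mazur's lemma, suitable convex combinations of the tails of $(g_n)$ converge almost everywhere to some $g\in L^p(\Omega)$. Then $g\in\D(w_i\circ u)$ for every $i$, and \eqref{eq:scalar} gives $u\in M^{1,p}(\Omega;\V)$.
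\end{proof}

\end{document}
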